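# Long directed paths with few colours in tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $q$-edge-coloured $N$-vertex tournament has a directed path on $N^{1-2/q-o(1)}$ vertices that misses one of the colours. A standard example has no such path on more than $N^{1-1/q}$ vertices, so the optimal exponent is $1-\Theta(1/q)$. This settles the rate of convergence in a problem of Gowers and Long, and improves the bound $1-O(1/\sqrt{\log q})$ of Fox, Sudakov and Wigderson. The result extends to paths with any given number of colours. We also determine, up to an absolute constant factor, the growth exponent of the longest $r$-increasing sequence of $q$-tuples, for all $q$ and $r$. The main proof combines a refinement step of Fox, Kwan and Sudakov with height functions and Hilbert's inequality.

**MSC Codes:** 05C20, 05C38, 05D10.

## 1 Introduction

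A *$q$-coloured tournament* is an orientation of a complete graph in which each edge has been given one of $q$ colours. The study of directed paths in such tournaments goes back to the Erdős–Szekeres theorem [4] on monotone subsequences. Its main tool is the Gallai–Roy theorem [7, 14]: a digraph with no directed path on more than $\ell$ vertices has chromatic number at most $\ell$. This implies that every $q$-coloured $N$-vertex tournament has a monochromatic directed path on at least $N^{1/q}$ vertices, as observed by Chvátal [3] and by Gyárfás and Lehel [9].

Much less is known when the path may use several colours. Let $g_{q,r}(N)$ be the largest $L$ such that every $q$-coloured $N$-vertex tournament has a directed path on $L$ vertices with at most $r$ colours, and put
$$\alpha_{q,r}=\liminf_{N\to\infty}\frac{\log g_{q,r}(N)}{\log N}.$$
Merging colours gives $\alpha_{q,r}\ge 1/\lceil q/r\rceil$. For an upper bound, order $\{1,\dots,n\}^q$ lexicographically, direct all edges forwards, and colour each edge by the first coordinate in which its ends differ. Along a path with colours in a set $S$, the projection to the coordinates in $S$ strictly increases. Hence $\alpha_{q,r}\le r/q$.

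These bounds determine $\alpha_{q,r}$ up to a constant factor. However, the lower bound never exceeds $1/2$ for $r<q$, so it does not show whether allowing almost all colours forces an almost linear path. The basic case is that of *colour-avoiding* paths, where $r=q-1$.

**Problem 1.1.** *What is the order of magnitude of $1-\alpha_{q,q-1}$, and more generally of $1-\alpha_{q,r}$?*

Loh [12] initiated this line of work with the case of transitive tournaments and $q=3$, where he improved the bound $\sqrt N$ by a slowly growing factor. In that case Gowers and Long [8] obtained $N^{1/2+\varepsilon}$ for a very small $\varepsilon>0$, and they conjectured that the correct exponent is $2/3$. Wagner [16] proved that the exponent is $r/q$ for colourings with no rainbow triangle. Recently Fox, Sudakov and Wigderson [6] answered a question of Gowers and Long by showing that $\alpha_{q,q-1}\to1$. Their bound is $1-\alpha_{q,q-1}=O(1/\sqrt{\log q})$, which to our knowledge was the best available.

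Our main result answers Problem 1.1 to within a factor of two.

**Theorem 1.2.** *Fix integers $q>r\ge1$. Every $q$-coloured $N$-vertex tournament has a directed path on at least $N^{2r/q-1-o(1)}$ vertices that uses at most $r$ colours. Consequently,*
$$\frac{q-r}{q}\le 1-\alpha_{q,r}\le\frac{2(q-r)}{q}.$$

In particular, there is always a colour-avoiding path on $N^{1-2/q-o(1)}$ vertices. This beats $\sqrt N$ by a power of $N$ as soon as $q\ge5$.

In outline, the proof resembles the strategy that Fox, Kwan and Sudakov [5] developed to find acyclic subgraphs with high chromatic number. We show that a counterexample is almost transitive, and we split it into blocks using their refinement step. We then keep the order of the blocks while letting paths move freely inside each block. A separation into tournaments close to and far from transitive, with paths glued together recursively in the former case, also appears in [6].

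Our new ingredient is a way to glue paths across many blocks at once. After passing to suitably stable subsets of the blocks, we define $q$ height functions, at least $r$ of which increase between typical vertices of any two blocks. Hilbert's inequality then forces these functions to take many values. The details are in Section 2.

The same inequality applies to a second problem. A sequence of points in $\{1,\dots,n\}^q$ is *$r$-increasing* if each point is strictly larger than each earlier point in at least $r$ coordinates. Let $F_{q,r}(n)$ be the maximum length of such a sequence, and let
$$\beta_{q,r}=\lim_{n\to\infty}\frac{\log F_{q,r}(n)}{\log n}.$$
Gowers and Long [8] noted that $q/r\le\beta_{q,r}\le q-r+1$, and that the lower bound is not always tight.

**Theorem 1.3.** *Let $1\le r\le q$ and $\Delta=2r-q$. If $\Delta>0$, then $F_{q,r}(n)\le n^{q/\Delta}$ for all $n$. Moreover, with absolute implied constants,*
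$$\beta_{q,r}=\begin{cases}\Theta\big(q/(\Delta+\sqrt q)\big)&\text{if }\Delta\ge0,\\[2pt] \Theta\big(|\Delta|+\sqrt q\big)&\text{if }\Delta<0.\end{cases}$$

For example, $q/(q-1)\le\beta_{q,q-1}\le q/(q-2)$ for $q\ge3$. We prove Theorem 1.3 in Section 3.

All paths are directed, and logarithms are natural. We write $[n]=\{1,\dots,n\}$ and take $\operatorname{sgn}(0)=0$.

## 2 Finding a long path with few colours

Theorem 1.2 is trivial for $r\le q/2$, so fix $q/2<r<q$ and put
$$b=q-r,\qquad \Delta=q-2b\ge1.$$
Let $T$ be a $q$-coloured tournament on a set $V$ of $N$ vertices, and identify the colours with $\mathbb Z_q$. For $x\in\mathbb Z_q$, let $I_x=\{x+1,\dots,x+b\}$, and let $D_x$ be the digraph formed by the edges whose colour is not in $I_x$. Each $D_x$ uses at most $r$ colours, and each edge of $T$ lies in exactly $r$ of the $D_x$.

For nonempty $U\subseteq V$, let $\ell_x(U)$ be the maximum number of vertices of a path in $D_x[U]$, and define
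$$\Phi(U)=\sum_{x\in\mathbb Z_q}\log\ell_x(U).$$
Every summand is nonnegative and can only increase when $U$ grows. Some summand is at least $\Phi(V)/q$, so Theorem 1.2 follows from the next statement.

**Theorem 2.1.** *For every $0<\varepsilon<1$ there is $C=C(q,\varepsilon)$ such that every $q$-coloured $N$-vertex tournament satisfies $\Phi(V)\ge(\Delta-\varepsilon)\log N-C$.*

We need three lemmas. The first says that if $\Phi(V)$ is small, then $T$ contains large blocks that are arranged almost transitively.

**Lemma 2.2.** *Let $K\ge2$, $N\ge15K$ and $0<\delta<1$. Suppose that $\Phi(V)<\Delta\log N-q\log(1/\delta)$. Then there are disjoint sets $V_1,\dots,V_K\subseteq V$, each of size at least $N/(20K)$, such that at most $6qK\delta N^2$ edges go from a later set to an earlier one.*

The second turns long paths inside the blocks into a height function with few values.

**Lemma 2.3.** *Let $D$ be a digraph with no path on more than $\ell$ vertices. Let $B_1,\dots,B_m$ be disjoint nonempty vertex sets, and let $w,\eta>0$. Suppose that for each $i$, every subset of $B_i$ of size at least $\eta|B_i|$ contains a path on at least $w$ vertices. Then there is a function*
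$$h:B_1\cup\dots\cup B_m\to\{0,1,\dots,\lfloor\ell/w\rfloor\}$$
*such that, whenever $i<j$ and $v\in B_j$, fewer than $\eta|B_i|$ in-neighbours $u\in B_i$ of $v$ satisfy $h(u)\ge h(v)$.*

The third bounds the number of scales on which a sequence with few values can tend to increase.

**Lemma 2.4.** *If $y_1,\dots,y_m$ lie in a set of $n$ consecutive integers, then*
$$\sum_{i<j}\frac{\operatorname{sgn}(y_j-y_i)}{j-i}\le m(\log n+2).$$

This should be compared with the total weight of all pairs, which is
$$\sum_{1\le i<j\le m}\frac1{j-i}=m\left(\sum_{k=1}^m\frac1k-1\right)\ge m(\log m-1).\tag{2.1}$$

We first deduce the theorem, and then prove the lemmas.

*Proof of Theorem 2.1, given Lemmas 2.2–2.4.* Put
$$\theta=\Delta-\varepsilon,\qquad \eta=\frac{\varepsilon}{10q^2},\qquad M=\frac{2q}{\eta}.$$
Let $K$ be an integer that is sufficiently large in terms of $q$ and $\varepsilon$, and set
$$\delta=\frac{\eta}{6qK(20K)^4},\qquad C=q\log(1/\delta).$$
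Terms written $O(1)$ depend only on $q$ and $\varepsilon$, and not on $K$.

Suppose the theorem fails for this $C$, and let $T$ be a counterexample with as few vertices as possible. By minimality,
$$\Phi(V)-\Phi(U)<\theta\log(N/|U|)\qquad\text{for all }\emptyset\ne U\subsetneq V.\tag{2.2}$$
Since $0\le\Phi(V)<\theta\log N-C$ and $\theta\le q$, we have $N>1/\delta\ge15K$. So Lemma 2.2 applies and gives sets $V_1,\dots,V_K$.

**Stable blocks.** For each $i$, choose a nonempty $B_i\subseteq V_i$ minimising $\Phi(B_i)-M\log|B_i|$. Comparing $B_i$ with $V_i$ and using (2.2), we get
$$M\log\frac{|V_i|}{|B_i|}\le\Phi(V_i)-\Phi(B_i)\le\Phi(V)-\Phi(B_i)<\theta\log\frac N{|B_i|}.$$
As $\theta/M\le\eta/2$, this gives $\log(N/|B_i|)\le\log(20K)+(\eta/2)\log(N/|B_i|)$. Therefore
$$\log\frac N{|B_i|}\le(1+\eta)\log(20K).\tag{2.3}$$
In particular $|B_i|\ge N/(20K)^2$. By the choice of $\delta$, for all $i<j$ at most $\eta|B_i||B_j|$ edges go from $B_j$ to $B_i$.

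Now let $U\subseteq B_i$ have size at least $\eta|B_i|$. Comparing $B_i$ with $U$ gives $\Phi(B_i)-\Phi(U)\le M\log(1/\eta)$. The left-hand side is the sum of the nonnegative terms $\log(\ell_x(B_i)/\ell_x(U))$, so
$$\ell_x(U)\ge\eta^M\ell_x(B_i)\qquad\text{for every }x.\tag{2.4}$$

**Equalising the blocks.** Let $\Lambda=(\Delta-0.9\varepsilon)\log(20K)$. We have $\theta(1+\eta)\le\Delta-0.9\varepsilon$, so (2.2) and (2.3) give
$$\sum_x\log\frac{\ell_x(V)}{\ell_x(B_i)}\le\Lambda$$
for every $i$. Round each of these $q$ nonnegative summands up to an integer. There are at most $(\Lambda+2)^q$ possible outcomes, so some
$$m\ge K/(\Lambda+2)^q$$
blocks give the same vector $(k_x)_{x\in\mathbb Z_q}$. Keep only these blocks, and relabel them $B_1,\dots,B_m$ without changing their order. Note that $\sum_xk_x\le\Lambda+q$ and $\log m\ge\log K-O(\log\log K)$.

**Height functions.** Put $w_x=\eta^Me^{-k_x}\ell_x(V)$, so that $w_x\le\eta^M\ell_x(B_i)$ for all $i\le m$. By (2.4), we may apply Lemma 2.3 to $D_x$ with $w=w_x$. We obtain a function $h_x$ whose values lie in a set of $n_x\le2\ell_x(V)/w_x$ consecutive integers. Hence
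$$\sum_x\log n_x\le\sum_x\big(\log2+M\log(1/\eta)+k_x\big)\le\Lambda+O(1).\tag{2.5}$$

Choose $u_i\in B_i$ uniformly and independently for $i\in[m]$, and fix $i<j$. Each of the following $q+1$ events has probability at most $\eta$:

- the edge between $u_i$ and $u_j$ is directed towards $u_i$;
- for a given $x\in\mathbb Z_q$, the digraph $D_x$ contains the edge $u_i\to u_j$, and $h_x(u_i)\ge h_x(u_j)$.

If none of them occurs, then $h_x(u_i)<h_x(u_j)$ for at least $r$ values of $x$. Thus the random variable
$$S_{ij}=\sum_x\operatorname{sgn}\big(h_x(u_j)-h_x(u_i)\big)$$
is at least $r-b=\Delta$ with probability at least $1-(q+1)\eta$. It is always at least $-q$, so
$$\mathbb ES_{ij}\ge\Delta-2q(q+1)\eta\ge\Delta-0.4\varepsilon.$$

Apply Lemma 2.4 to each of the $q$ sequences $h_x(u_1),\dots,h_x(u_m)$, add the results, and take expectations. With (2.1) and (2.5), this gives
$$(\Delta-0.4\varepsilon)(\log m-1)\le\frac1m\sum_{i<j}\frac{\mathbb ES_{ij}}{j-i}\le\sum_x(\log n_x+2)\le(\Delta-0.9\varepsilon)\log K+O(1).$$
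Since $\log m\ge\log K-O(\log\log K)$, this is a contradiction for large $K$. $\square$

### 2.1 Refinement

In this subsection we prove Lemma 2.2. We first show that $T$ has few cyclic triangles. For this we use a standard property of depth-first search; see [2] for its use in Ramsey problems on directed paths.

**Lemma 2.5.** *An $N$-vertex digraph with no path on more than $\ell$ vertices has at most $\ell N^2$ directed triangles.*

*Proof.* Run depth-first search on the whole digraph, and order the vertices by decreasing finishing time. Suppose that the edge $u\to v$ points backwards in this order. When $u$ finishes, $v$ has been discovered but has not finished, so $v$ is on the stack. The stack is a directed path, so there are fewer than $\ell$ choices of $v$ for each $u$. Thus at most $\ell N$ edges point backwards. Every directed triangle contains one of them, and each edge lies in at most $N$ triangles. $\square$

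We also use the following observation, which is Lemma 2.6 of [5].

**Lemma 2.6.** *Every tournament on $n\ge1$ vertices has a vertex with at least $(n-2)/4$ in-neighbours and at least $(n-2)/4$ out-neighbours.*

*Proof.* After reversing all edges if necessary, at least $n/2$ vertices have indegree at least $(n-1)/2$. The subtournament they induce has a vertex of outdegree at least $(n/2-1)/2$. $\square$

*Proof of Lemma 2.2.* Write $\ell_x=\ell_x(V)$, and call $x$ *short* if $\ell_x\le\delta N$.

**Claim.** *More than $3b$ indices are short.*

*Proof of the claim.* If $I_x\cap I_y=\emptyset$, then every edge lies in $D_x$ or in $D_y$. The Gallai–Roy theorem then gives $N\le\chi(D_x)\chi(D_y)\le\ell_x\ell_y$. So the intervals $I_x$ with $\ell_x<\sqrt N$ pairwise intersect.

By Katona's argument [10], there are at most $b$ such intervals. Indeed, fix one of them, say $I_x$. Every other one belongs to a pair $\{I_{x+j},I_{x+j-b}\}$ with $1\le j<b$, and the two intervals in each pair are disjoint because $q\ge2b$.

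Suppose that at most $3b$ indices are short. Each short index has $\log(N/\ell_x)\le\frac12\log N$, apart from at most $b$ exceptions, for which $\log(N/\ell_x)\le\log N$. Every index that is not short has $\log(N/\ell_x)\le\log(1/\delta)$. Therefore
$$q\log N-\Phi(V)\le\frac{3b}2\log N+\frac b2\log N+q\log(1/\delta).$$
Since $\Delta=q-2b$, this contradicts the assumption on $\Phi(V)$. $\square$

The colours of any triangle meet at most $3b$ of the intervals $I_x$. By the claim, every cyclic triangle therefore lies in $D_x$ for some short $x$. Lemma 2.5 now shows that $T$ has at most $q\delta N^3$ cyclic triangles. Let $W$ be the set of vertices that lie in at most $6q\delta N^2$ of them. Then $|W|\ge N/2$.

We now apply the refinement step of [5] to an ordered list of disjoint parts, starting from the single part $W$. In each step, take a largest part $A$ and a vertex $z\in A$ given by Lemma 2.6 for $T[A]$. Discard $z$, and replace $A$ in the list by the set $A^-$ of in-neighbours of $z$ in $A$, followed by the set $A^+$ of its out-neighbours in $A$. After $K-1$ steps we have parts $V_1,\dots,V_K$.

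Before each step there are fewer than $K$ parts, and together they contain at least $N/2-K\ge N/3$ vertices. So $|A|\ge N/(3K)\ge5$, and both new parts have size at least
$$\frac{|A|-2}{4}\ge\frac{3|A|}{20}\ge\frac N{20K}.$$

Finally, consider an edge from $V_j$ to $V_i$ with $i<j$. At the step that separated its ends, it went from $A^+$ to $A^-$, so it forms a cyclic triangle with the vertex $z\in W$ used in that step. Each step thus accounts for at most $6q\delta N^2$ such edges. $\square$

### 2.2 Heights

Here we adapt the classical labelling of vertices by lengths of longest paths. The label of a vertex records only paths in earlier blocks, and it is measured in units of $w$.

*Proof of Lemma 2.3.* For $v\in B_j$, let $a(v)$ be the maximum number of vertices of a path that lies in $B_1\cup\dots\cup B_{j-1}$ and ends at an in-neighbour of $v$. If there is no such path, put $a(v)=0$. Define $h(v)=\lfloor a(v)/w\rfloor$, which lies in the required range.

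Fix $i<j$ and $v\in B_j$. Let $P$ be a path in $B_i$ that starts at $z$ and ends at an in-neighbour of $v$. The path defining $a(z)$, if there is one, lies in blocks before $B_i$. It is therefore disjoint from $P$ and can be followed by $P$, so
$$a(v)\ge a(z)+|V(P)|.\tag{2.6}$$

Taking $P$ to be a single vertex shows that every in-neighbour $u\in B_i$ of $v$ has $h(u)\le h(v)$. Let $U$ be the set of those with $h(u)=h(v)$. If $|U|\ge\eta|B_i|$, then $U$ contains a path on at least $w$ vertices, starting at some $z\in U$. Then (2.6) gives $h(v)\ge h(z)+1$, which is a contradiction. $\square$

### 2.3 Hilbert's inequality

Lemma 2.4 is a form of the classical logarithmic bound for triangular truncation of matrices, due to Kwapień and Pełczyński [11]; see [1] for the sharp asymptotic constant. Srinivasan and Yehudayoff [15] used the Hilbert matrix in a related way to study the greater-than function. The coefficient of $\log n$ matters for us, so we include a proof.

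*Proof of Lemma 2.4.* Let $t_1,\dots,t_m$ be real, and put $f(\varphi)=\sum_je^{\mathrm it_j}e^{\mathrm ij\varphi}$. For an integer $k$, the integral $\frac1{2\pi}\int_0^{2\pi}(\pi-\varphi)e^{\mathrm ik\varphi}\,d\varphi$ equals $\mathrm i/k$ if $k\ne0$, and it vanishes if $k=0$. Hence
$$\frac1{2\pi}\int_0^{2\pi}(\pi-\varphi)|f(\varphi)|^2\,d\varphi=-2\sum_{i<j}\frac{\sin(t_j-t_i)}{j-i}.$$
By Parseval's identity, the left-hand side has absolute value at most $\pi m$. This gives the following case of Hilbert's inequality:
$$\sum_{i<j}\frac{\sin(t_j-t_i)}{j-i}\le\frac{\pi m}2.\tag{2.7}$$

Next, for $0<k<2n$, the sum $\sum_{u=1}^{n-1}\sin(\pi ku/n)$ equals $\cot(\pi k/(2n))$ if $k$ is odd, and it vanishes if $k$ is even. Fourier inversion on $\mathbb Z_{2n}$ therefore gives, for integers $|u|<n$,
$$\operatorname{sgn}(u)=\sum_{\substack{0<k<n\\k\text{ odd}}}c_k\sin\frac{\pi ku}n,\qquad\text{where }c_k=\frac2n\cot\frac{\pi k}{2n}.$$
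Here $0\le c_k\le4/(\pi k)$, so
$$\sum_kc_k\le\frac4\pi\left(1+\frac12\log n\right)=\frac2\pi(\log n+2).$$
Apply (2.7) with $t_j=\pi ky_j/n$, multiply by $c_k$, and sum over $k$. $\square$

## 3 Long increasing sequences of tuples

In this section we prove Theorem 1.3. As observed in [8], taking lexicographic products of sequences gives $F_{q,r}(nn')\ge F_{q,r}(n)F_{q,r}(n')$. Since $F_{q,r}$ is nondecreasing, the limit defining $\beta_{q,r}$ exists, and
$$\beta_{q,r}=\sup_{n\ge2}\frac{\log F_{q,r}(n)}{\log n}.\tag{3.1}$$
The lower bounds come from the following construction.

**Lemma 3.1.** *Let $p=\lfloor q/2\rfloor$. If $g\ge1$ and $a\ge0$ are integers with $ag\le p$ and $r\le p+a-3g$, then $\beta_{q,r}\ge g/3$.*

*Proof of Theorem 1.3, given Lemma 3.1.* Suppose first that $\Delta>0$, and consider an $r$-increasing sequence of length $m$ in $[n]^q$. For any two of its points, the signs of the $q$ coordinate differences (later minus earlier) sum to at least $\Delta$. Applying Lemma 2.4 in each coordinate and using (2.1), we get
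$$\Delta(\log m-1)\le q(\log n+2).$$
Thus $\beta_{q,r}\le q/\Delta$, and (3.1) gives $F_{q,r}(n)\le n^{q/\Delta}$. This is the required upper bound on $\beta_{q,r}$ when $\Delta\ge\sqrt q$.

If $\Delta<\sqrt q$, put $u=\min\{r,\lceil\sqrt q\rceil\}$ and $j=u-\Delta$, so that $0\le j\le q-r$. At least an $n^{-j}$ fraction of the points of any $r$-increasing sequence agree in the first $j$ coordinates. These points form an $r$-increasing sequence of $(q-j)$-tuples. Since $2r-(q-j)=u>0$, the previous paragraph gives
$$\beta_{q,r}\le j+\frac{q-j}u\le u-\Delta+\frac{2r}u\le4\sqrt q-\Delta.$$
This proves the remaining upper bounds.

For the lower bounds, put $\Delta^+=\max\{\Delta,0\}$ and $R=\Delta^++\sqrt q$, and take
$$g=\left\lfloor\frac q{10R}\right\rfloor,\qquad a=3g+\left\lceil\frac{\Delta^++1}2\right\rceil.$$
Suppose that $g\ge1$. We have $a\le2R$, so $ag\le q/5\le p$. Also $r-p\le(\Delta+1)/2\le a-3g$. Lemma 3.1 therefore gives $\beta_{q,r}=\Omega(q/R)$. If $g=0$, the same conclusion follows from the trivial bound $\beta_{q,r}\ge1$.

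This settles the case $\Delta\ge0$, and it gives $\beta_{q,r}=\Omega(\sqrt q)$ when $\Delta<0$. In the latter case we may also take $a=0$ and $g=\lfloor(|\Delta|-1)/6\rfloor$, for which $p-r\ge(|\Delta|-1)/2\ge3g$. This gives $\beta_{q,r}=\Omega(|\Delta|)$, again using the trivial bound if $g=0$. $\square$

### 3.1 Cancelling pairs

We group the coordinates into pairs that usually move in opposite directions, as in McGarvey's construction of majority tournaments [13].

*Proof of Lemma 3.1.* Fix an integer $Q>2^p$. The points of the sequence are indexed by $t=(t_1,\dots,t_g)\in[Q]^g$, in lexicographic order. Form $p$ pairs of coordinates, and make any leftover coordinate constant. Assign $a$ pairs to each *level* $k\in[g]$, and leave the other $p-ag$ pairs unassigned.

For each pair $j$, choose a uniformly random function $\psi_j:[Q]^g\to[Q]$. If pair $j$ has level $k$, also choose a uniformly random function $\phi_j:[Q]^{k-1}\to[Q]$. All these choices are independent.

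If pair $j$ is unassigned, its two coordinates at the point $t$ are $\psi_j(t)$ and $-\psi_j(t)$. If it has level $k$, they are the triples
$$\big(\phi_j(t_1,\dots,t_{k-1}),\ t_k,\ \psi_j(t)\big)\quad\text{and}\quad\big(-\phi_j(t_1,\dots,t_{k-1}),\ t_k,\ -\psi_j(t)\big),$$
compared lexicographically. Each coordinate takes at most $Q^3$ values, so we may identify these values with elements of $[Q^3]$, preserving their order.

Consider indices $t<t'$, and let $k$ be the first position in which they differ. Both coordinates increase from $t$ to $t'$ in each of the $a$ pairs of level $k$. For any other pair $j$, consider the function $\phi_j$ if its level exceeds $k$, and the function $\psi_j$ otherwise. This function is evaluated at different arguments for $t$ and $t'$. Unless its two values coincide, exactly one coordinate of the pair increases.

These coincidences are independent, and each has probability $1/Q$. So the probability of at least $3g$ coincidences is at most $2^pQ^{-3g}$. There are at most $Q^{2g}$ choices of $t<t'$, and $2^pQ^{-g}<1$. Hence, for some choice of the functions, the number of increasing coordinates is at least
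$$2a+(p-a)-3g\ge r$$
for all $t<t'$. Thus $F_{q,r}(Q^3)\ge Q^g$, and the lemma follows from (3.1). $\square$

## 4 Concluding remarks

We have shown that $1/q\le1-\alpha_{q,q-1}\le2/q$. We have not determined the constant, and Theorem 1.2 gives nothing beyond $\sqrt N$ for colour-avoiding paths when $q\le4$. We expect the lower estimate to be asymptotically correct.

**Conjecture 4.1.** *As $q\to\infty$, we have $1-\alpha_{q,q-1}=(1+o(1))/q$.*

This would imply the conjectured exponent $2/3$ for $3$-coloured transitive tournaments. Indeed, suppose that such a tournament on $n>1$ vertices has no $2$-coloured path on more than $n^{2/3-\varepsilon}$ vertices. Take the lexicographic product of $q$ copies of it, with the colours shifted cyclically in $\mathbb Z_q$. Powers of this product give $1-\alpha_{q,q-1}\ge(1+3\varepsilon)/q$.

There is also a limit to how far Theorem 2.1 can be improved. For $r=q-1$, it says that the product of the lengths of the $q$ longest colour-avoiding paths, one for each colour, is at least $N^{q-2-o(1)}$. Call a set of $N$ triples in $[n]^3$ *$2$-comparable* if, of any two triples, one is strictly larger in at least two coordinates. Such a set defines a tournament, and we may colour each edge by a coordinate that does not increase along it (arbitrarily, if all three increase). For any $q\ge3$, the product is then at most $n^3N^{q-3}$.

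Gowers and Long [8] constructed $2$-comparable sets with $N\ge n^{1.546}$, so the exponent $q-2$ cannot be replaced by $q-1$. Replacing it by anything larger than $q-3/2$ would show that $2$-comparable sets have size at most $n^{2-\Omega(1)}$, a problem that they left open.
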